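\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmnonum}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On the classification of minimal extensions of prime rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimal extension of a ring $R$ is a ring having $R$ as a maximal subring. Dorsey and Mesyan showed that the minimal extensions of a prime ring fall into five classes. We give a short, self-contained proof of their theorem, including its assertions about uniqueness and (semi)primeness. The proof rests on the fact that an ideal which does not contain a given minimal ideal must annihilate it.
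\end{abstract}

\section{Introduction}

In this article rings are associative and unital, and a subring contains the identity of the ambient ring. The word \emph{rng} is used when no identity is required. Ideals are two-sided, and a \emph{minimal ideal} is one that is minimal among the nonzero ideals; it may be the whole ring. A ring $S$ is a \emph{minimal extension} of a proper subring $R$ if $R$ and $S$ are the only subrings of $S$ containing $R$. Two extensions of $R$ are \emph{$R$-isomorphic} if some ring isomorphism between them fixes $R$ pointwise.

The commutative minimal extensions of a field were determined by Ferrand and Olivier \cite{FO}, and those of an integral domain by Dobbs and Shapiro \cite{DS}. Dorsey and Mesyan \cite{DM} dropped commutativity and treated all prime rings. Their answer is phrased in terms of \emph{ideal extensions} $E(R,I)$, that is, rings of the form $R \oplus I$ with $I$ an ideal. Mesyan \cite{M} later described the ideals of an arbitrary ideal extension and decided when it is prime or semiprime. More recently, Azarang \cite[Section 2]{A} studied a minimal extension $S = R \oplus I$ through its conductors and the annihilator of $I$. For prime $R$ he determined the minimal primes of $S$, showed that there are at most two choices for $I$, and described $S$ when there are two.

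Our purpose is to give a simpler proof of the classification \cite[Theorem 5.1]{DM}, which reads as follows. (The notation is explained in Sections~\ref{ideals} and~\ref{extensions}.)

\begin{thmnonum}[Dorsey and Mesyan]
A minimal extension of a prime ring $R$ belongs, up to $R$-isomorphism, to precisely one of these classes.
\begin{enumerate}
\item[{\rm (P)}] Prime minimal extensions in which every nonzero ideal has nonzero intersection with $R$.
\item[{\rm (PI)}] The rings $E(R,I)$, with $I$ a minimal $R$-rng, $I^2 \ne 0$, $\ann_R(I) = 0$, and $\Hom_R(I,R) = 0$.
\item[{\rm (SR)}] The rings $E(R,I)$, with $I$ a minimal $R$-rng, $I^2 \ne 0$, $\ann_R(I) \ne 0$, and $\Hom_R(I,R/\ann_R(I)) = 0$.
\item[{\rm (SI)}] The rings $E(R,I)$, with $P$ a prime ideal of $R$ and $I$ a minimal ideal of $R/P$.
\item[{\rm (N)}] The rings $R \propto M$, with $M$ a simple $(R,R)$-bimodule.
\end{enumerate}
The extension is prime exactly in cases {\rm (P)} and {\rm (PI)}, and it fails to be semiprime exactly in case {\rm (N)}. It determines the ideal $P$, the $R$-isomorphism class of $I$, and the bimodule isomorphism class of $M$, whenever these occur.
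\end{thmnonum}

The original proof draws on nine preliminary results (2.1, 2.3, 2.4, 2.7--2.9, 3.2, 3.3, and 3.6 of \cite{DM}). Its main tool is a parametrization, by $\Hom_R(I,R)$, of all the ideals of $E(R,I)$ complementary to $R$. The uniqueness of $I$ and the criteria for primeness and semiprimeness all depend on this parametrization, and the two criteria also use a comparison of the left and right annihilators of $I$. We need neither the parametrization nor the comparison. Uniqueness follows from the identity $(i+j)(i'+j') = ii' + jj'$, valid for elements of two ideals that annihilate each other. One elementary test for primeness, applied to $R/P$, identifies the class (SI); the same test, applied to $E(R,I)$, decides which extensions are prime.

Several ingredients are taken from earlier work. Lemma~\ref{test} is folklore; for minimal ideal extensions, versions of its second part appear in \cite[Proposition 3.3]{DM} and \cite[Proposition 2.2]{A}. The annihilator of $I$ in $E(R,I)$ is also used in \cite[Lemma 3.7]{DM} to distinguish types of extensions. The closest precedent for our viewpoint is \cite[2.1, 2.8, and 2.9]{A}. The proofs there use that $I$ is a minimal ideal of $S$, that it is a prime ideal when $R$ is prime, that $I \cong S/R$ as a module, and that two different choices of $I$ annihilate each other. Our contribution is a short derivation of the full classification from observations of this kind. No result from these papers is assumed.

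Section~\ref{ideals} contains the test for primeness and its application to $R/P$, and Section~\ref{extensions} contains the uniqueness argument. In Section~\ref{prime} we prove the theorem, and then recover the classification of central minimal extensions.

\section{Minimal ideals and minimal $R$-rngs} \label{ideals}

Let $R$ be a ring. An \emph{$R$-rng} is a rng $I$ whose additive group carries a unital $(R,R)$-bimodule structure, such that $(rx)y = r(xy)$, $(xr)y = x(ry)$, and $(xy)r = x(yr)$ for $r \in R$ and $x,y \in I$. An \emph{$R$-subrng} is a subbimodule closed under multiplication, and $I$ is \emph{minimal} if it has exactly two $R$-subrngs. An \emph{$R$-homomorphism} is a multiplicative bimodule map. We write $\Hom_R(I,J)$ for the set of $R$-homomorphisms $I \to J$, and $\Hom_R(I,J)=0$ if the zero map is the only one. Finally, $\ann_R(I)$ denotes the ideal $\{r \in R : rI = Ir = 0\}$ of $R$. In particular, $\ann_T(I)$ is defined for every ideal $I$ of a ring $T$.

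The following standard lemma underlies the whole argument.

\begin{lemma} \label{test}
Let $I$ be a minimal ideal of a ring $T$.
\begin{enumerate}
\item[{\rm (1)}] An ideal of $T$ that does not contain $I$ is contained in $\ann_T(I)$.
\item[{\rm (2)}] $T$ is prime if and only if $\ann_T(I) = 0$. In that case $I^2 \ne 0$, and $I$ is the least nonzero ideal of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the ideal $A$ does not contain $I$, then $AI + IA \subseteq A \cap I = 0$.

(2) If $T$ is prime, then $\ann_T(I)\, I = 0$ forces $\ann_T(I) = 0$. Conversely, suppose that $\ann_T(I) = 0$. Then $I^2 \ne 0$, and by (1) every nonzero ideal contains $I$. A product of two nonzero ideals therefore contains $I^2$, and so is nonzero.
\end{proof}

Taking $T = R/P$ lets us recognize the rngs that occur in (SI) (cf.\ \cite[Lemma 3.6]{DM}).

\begin{lemma} \label{quotient}
For a minimal $R$-rng $I$ and an ideal $P$ of $R$, these two conditions are equivalent.
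\begin{enumerate}
\item[{\rm (1)}] $P$ is prime, and $I$ is $R$-isomorphic to a minimal ideal of $R/P$.
\item[{\rm (2)}] $P = \ann_R(I)$, and $\Hom_R(I,R/P) \ne 0$.
\end{enumerate}
They imply that $I^2 \ne 0$ and that $R/P$ is subdirectly irreducible, i.e., has a least nonzero ideal.
\end{lemma}

\begin{proof}
A nonzero $R$-homomorphism defined on $I$ is injective, since its kernel is an $R$-subrng. Also, the $R$-subrngs of $R/P$ are exactly its ideals. Under either condition we may therefore regard $I$ as a minimal ideal of $R/P$, and the inclusion is a nonzero $R$-homomorphism. Now $\ann_{R/P}(I) = \ann_R(I)/P$, so Lemma~\ref{test}(2) says that $P$ is prime if and only if $P = \ann_R(I)$. It also gives the last assertion.
\end{proof}

\section{Minimal ideal extensions} \label{extensions}

In this section $R$ is still an arbitrary ring.

\begin{defn}
For an $R$-rng $I$, the \emph{ideal extension} $E(R,I)$ is the group $R \oplus I$ with the product
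\[
(r,i)(r',i') = (rr',\ ri' + ir' + ii').
\]
It contains $R$ as a subring and $I$ as an ideal. If $M$ is an $(R,R)$-bimodule, given the zero multiplication, then $E(R,M)$ is written $R \propto M$.

If $S$ is a minimal extension of $R$, then a \emph{complement} in $S$ is a nonzero ideal $I$ of $S$ with $I \cap R = 0$.
\end{defn}

The next lemma justifies the word ``complement.'' It comes from \cite[Proposition 2.3 and Lemma 2.4]{DM}, where part (1) for $R \propto M$, with $R$ commutative, is credited to Dobbs \cite{D}.

\begin{lemma} \label{split}
\leavevmode
\begin{enumerate}
\item[{\rm (1)}] An $R$-rng $I$ is minimal exactly when $E(R,I)$ is a minimal extension of $R$.
\item[{\rm (2)}] Let $I$ be a complement in a minimal extension $S$ of $R$. Then $S = R \oplus I$, so there are $R$-isomorphisms $S \cong E(R,I)$ and $S/I \cong R$. Moreover, $I$ is a minimal $R$-rng and a minimal ideal of $S$.
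\end{enumerate}
\end{lemma}

\begin{proof}
(1) The additive subgroups of $E(R,I)$ containing $R$ are the groups $R \oplus J$, with $J$ a subgroup of $I$. Such a group is a subring exactly when $J$ is an $R$-subrng.

(2) The subring $R + I$ is larger than $R$, so it equals $S$. By (1), $I$ is a minimal $R$-rng. It is a minimal ideal because every ideal of $S$ inside $I$ is an $R$-subrng.
\end{proof}

A minimal extension can have more than one complement, but they all have the same structure (cf.\ \cite[Proposition 2.9]{DM}).

\begin{prop} \label{unique}
Any two complements $I$ and $J$ in a minimal extension $S$ of $R$ are $R$-isomorphic.
\end{prop}

\begin{proof}
Assume that $I \ne J$. Both are minimal ideals, so $IJ = JI = 0$ by Lemma~\ref{test}(1). Both map isomorphically onto the bimodule $S/R$, so the requirement $i + f(i) \in R$ defines a bimodule isomorphism $f : I \to J$. For $i,i' \in I$ we have
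\[
ii' + f(i)f(i') = \bigl(i + f(i)\bigr)\bigl(i' + f(i')\bigr) \in R,
\]
which says that $f(ii') = f(i)f(i')$.
\end{proof}

\begin{remark}
The composite $I \to S/R \to J$ of the natural isomorphisms is $-f$, which need not be multiplicative. For example, let a field $R$ be embedded diagonally in $S = R \times R$, and take $I = R \times 0$ and $J = 0 \times R$. The composite sends $(a,0)$ to $(0,-a)$, while $f$ sends it to $(0,a)$.
\end{remark}

\section{Minimal extensions of prime rings} \label{prime}

We now prove the classification stated in the introduction.

\begin{thm} \label{main}
Let $R$ be a prime ring. The classes {\rm (P)}, {\rm (PI)}, {\rm (SR)}, {\rm (SI)}, and {\rm (N)} consist of minimal extensions of $R$, and every minimal extension $S$ of $R$ has the following properties.
\begin{enumerate}
\item[{\rm (1)}] Up to $R$-isomorphism, $S$ lies in precisely one class. It determines $I$ up to $R$-isomorphism, $M$ up to bimodule isomorphism, and $P$ itself, whenever these occur.
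\item[{\rm (2)}] $S$ is semiprime if and only if it is not in {\rm (N)}.
\item[{\rm (3)}] $S$ is prime if and only if it is in {\rm (P)} or {\rm (PI)}.
\end{enumerate}
\end{thm}

\begin{proof}
A minimal ideal of $R/P$ is a minimal $R$-rng, and the minimal $R$-rngs with zero multiplication are exactly the simple bimodules. So all the listed extensions are minimal, by Lemma~\ref{split}(1).

Suppose first that $S$ has no complement. For nonzero ideals $A$ and $B$ of $S$ we then have $AB \supseteq (A \cap R)(B \cap R) \ne 0$, because $R$ is prime. Thus $S$ is prime and lies in (P). It lies in no other class, since the members of those classes have complements.

Suppose now that $S$ has a complement $I$. Then $S$ is not in (P), and by Lemma~\ref{split} we may write $S = E(R,I)$, where $I$ is a minimal $R$-rng and a minimal ideal of $S$.

(1) An $R$-isomorphism $E(R,I') \to S$ carries $I'$ to a complement, so $I'$ is $R$-isomorphic to $I$ by Proposition~\ref{unique}. This proves the uniqueness of $I$ and $M$, and shows that membership in each class can be tested on $I$. Put $H = \Hom_R(I,R/\ann_R(I))$. The conditions for membership are
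\[
\begin{array}{llll}
\text{(N)}  & I^2 = 0; & & \\
\text{(SI)} & I^2 \ne 0, & H \ne 0; & \\
\text{(SR)} & I^2 \ne 0, & H = 0, & \ann_R(I) \ne 0; \\
\text{(PI)} & I^2 \ne 0, & H = 0, & \ann_R(I) = 0.
\end{array}
\]
The second row is Lemma~\ref{quotient}, which also gives $P = \ann_R(I)$, and the other rows restate the definitions. Precisely one row holds.

(2) If $I^2 = 0$, then $S$ is not semiprime. Conversely, let $A$ be a nonzero ideal of $S$ with $A^2 = 0$. Since $S/I \cong R$ is prime, $A \subseteq I$. Hence $A = I$, and $I^2 = 0$.

(3) Put $K = \ann_S(I)$, so that $K \cap R = \ann_R(I)$. By Lemma~\ref{test}(2), $S$ is prime if and only if $K = 0$. In case (N), $K$ contains $I \neq 0$. In case (SR), it contains $\ann_R(I) \ne 0$. In case (SI), regard $I$ as an ideal of $R/P$ and choose $0 \ne i = r + P \in I$. Then $r$ and $i$ act identically on both sides of $I$, so $0 \ne (r,-i) \in K$.

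In case (PI) we have $K \cap R = 0$. If $K$ were nonzero, it would be a complement, and Lemma~\ref{split}(2) would give an $R$-isomorphism $S/K \cong R$. The composite $I \to S/K \cong R$ would lie in $\Hom_R(I,R) = 0$. This would give $I \subseteq K$, contrary to $I^2 \ne 0$. Hence $K = 0$.
\end{proof}

For completeness we also recover \cite[Corollary 5.3]{DM}. An extension $S$ of $R$ is \emph{central} if it is spanned, as a left $R$-module, by elements that commute with $R$. The elements $x$ and $e$ below are chosen as in \cite[Lemmas 4.2 and 4.3]{DM}; the choice of $e$ goes back to Brauer's lemma on minimal one-sided ideals.

\begin{cor}
A central minimal extension $S$ of a prime ring $R$ satisfies precisely one of the following: it lies in {\rm (P)}; it is $R$-isomorphic to $R \times R/M$, with $R$ embedded diagonally; or it is $R$-isomorphic to $R \propto R/M$. In the last two cases $M$ is a maximal ideal of $R$, determined by $S$.
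\end{cor}

\begin{proof}
If $S$ is not in (P), write $S = E(R,I)$, and put $K = \ann_S(I)$ and $M = \ann_R(I)$. Some element of $S \setminus R$ commutes with $R$, and hence so does its component $x \ne 0$ in $I$. Since $R$ and $x$ generate $S$, the element $x$ is central in $S$. As $I$ is a minimal ideal, $I = Sx$.

If $I^2 = 0$, then $I = Rx \cong R/M$ as bimodules. This bimodule is simple, so $M$ is maximal, and $S \cong R \propto R/M$.

If $I^2 \ne 0$, then $I \cap K = 0$ and $I = I^2 = Ix$. Write $x = ex$ with $0 \ne e \in I$. Then $1 - e \in K \setminus R$, so $I + K = S = R + K$. This gives $R$-isomorphisms $I \cong S/K \cong R/M$, so $M$ is maximal. By the Chinese Remainder Theorem, $S \cong S/I \times S/K \cong R \times R/M$.

Finally, for any maximal ideal $M$, the extensions $R \times R/M$ and $R \propto R/M$ lie in (SI) and (N) respectively, so the three cases are exclusive. In both, $M$ is the annihilator of the bimodule $S/R$.
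\end{proof}

\end{document}
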